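\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\HH{\mathcal H}
\newcommand\U{\mathcal U}
\newcommand\eps{\varepsilon}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\KL{\mathrm{KL}}

\begin{document}

\title{Optimal estimation of anisotropic Gaussian fields from lattice data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately the anisotropic index $h$ of an anisotropic fractional Brownian field can be recovered from one realization sampled with mesh $1/N$. Aliasing reduces the effective sample size in direction $\theta$ from $N^d$ to $N^{d\kappa}$, where $\kappa=(2\min h+d)/(2h(\theta)+d)$. When $h$ is H\"older of order $\beta>1/2$, we estimate it in all directions at once at the rate $(N^{d\kappa}\log N)^{-\beta/(2\beta+d-1)}$, and we prove that this rate is minimax. We also obtain the optimal pointwise rate and a central limit theorem. For images ($d=2$) we find the minimax exponent for every $\beta>0$; it has three regimes. The exponents are unchanged when the amplitude of the spectral density is an unknown function of the direction.
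\end{abstract}

\maketitle

\section*{Introduction}

The roughness of a fractional Brownian motion is described by one number, its Hurst index. To model textures whose roughness depends on the direction, Bonami and Estrade \cite{BE} introduced the anisotropic fractional Brownian field
\begin{equation}\label{model}
X(x)=\int_{\R^d}(e^{-ix\cdot\xi}-1)f_h(\xi)^{1/2}W(d\xi),\qquad f_h(\xi)=|\xi|^{-2h(\xi)-d}.
\end{equation}
Here $W$ is a Hermitian complex Brownian measure, and the anisotropic index $h$ is even, homogeneous of degree $0$ and takes its values in $(0,1)$. The regularity of $X$ along a line only reveals $h_0=\min h$, whereas that of a windowed Radon transform in direction $\theta$ reveals $h(\theta)$ \cite{BE}.

Bierm\'e and Richard \cite[Theorem 2.3]{BR} turned this fact into an estimator. For $h$ of class $\mathcal C^1$, quadratic variations of $n$ exact values of the Radon transform give a strongly consistent and asymptotically normal estimator of $h(\theta)$, with error $n^{-1/2}$. These values are integrals, and they are not available from a sampled field. With mesh $1/N$, the discretized version \cite[Proposition 2.4]{BR} has error
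\begin{equation}\label{old}
N^{-e}\quad\text{for any}\quad e<\frac{h_0}{2h(\theta)+d}.
\end{equation}

Bierm\'e, Bonami and Le\'on \cite{BBL} later relaxed the spectral assumptions under which quadratic variations are asymptotically normal. Richard \cite{R16,R18} used oriented variations to test isotropy and to describe the roughest directions. Escande and Richard \cite{ER} estimate the whole function $h$, together with a directional amplitude, by fitting the variogram, and assess the method on simulations. Recent limit theorems for gridded fields \cite{Ca,SW} concern finitely many parameters and one exponent common to all directions. We know of no earlier lower bound for the estimation of $h$, and of no lattice rate better than \eqref{old}.

In this paper we only observe $X$ on $G_N=N^{-1}\Z^d\cap[0,1]^d$, and $h$ is H\"older of some order $\beta>0$. Sampling folds the roughest directions onto all the others. This acts as a noise, which dominates in direction $\theta$ above the frequency
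$$R=N^{(2h_0+d)/(2h(\theta)+d)}.$$
A similar threshold governs fractional Brownian motion in additive noise \cite{GH}. Here the noise is itself a function of $h$, and we remove it by fitting all directions together.

Our main result (Theorem \ref{main}) is that, for $\beta>1/2$, one estimator has error
$$O\big((R^d\log N)^{-\beta/(2\beta+d-1)}\big)$$
in all directions simultaneously, without knowledge of $R$. In a fixed direction we obtain a central limit theorem whose variance does not depend on $h$ (Theorem \ref{clt}). Under the assumption of \cite{BR}, that is for $\beta=1$, the exponent in \eqref{old} becomes
$$\frac d{d+1}\cdot\frac{2h_0+d}{2h(\theta)+d},$$
which is more than $d$ times larger. For $d=2$, $h_0=0.2$ and $h(\theta)=0.7$, it rises from $0.06$ to $0.47$. Theorem \ref{lower} shows that the rate is optimal, logarithm included.

Theorem \ref{main} also covers all $\beta\le1/2$, where it pays to use frequencies above $R$. For $d=2$ and $a\le h\le b$, the minimax risk in uniform norm is $N^{-e+o(1)}$ with
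\begin{equation}\label{phase}
e=\begin{cases}
\dfrac{2\beta}{2\beta+1}\cdot\dfrac{a+1}{b+1}&\text{if }\beta>1/2,\\[3mm]
\beta\,\dfrac{4a+4}{4b+2\beta+3}&\text{if }1/2-2(b-a)<\beta\le1/2,\\[3mm]
\beta&\text{if }\beta\le1/2-2(b-a).
\end{cases}
\end{equation}
Proposition \ref{amplitude} extends all our uniform upper bounds, up to logarithms, to an unknown directional amplitude.

Two questions remain open. In the last case of \eqref{phase} our bounds differ by a factor $(\log N)^{2\beta}$. For $d\ge3$ and $\beta$ below an explicit threshold smaller than $1/2$, we prove a rate but not its optimality. We add that the estimator uses the parameters of the H\"older class, and that we do not study its computation.

Section \ref{S1} gives the mean and the fluctuations of quadratic variations of the sampled field. In Section \ref{S2} we construct the estimators and prove the upper bounds. Section \ref{S3} contains the lower bounds.

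\section{Quadratic variations of a sampled field}\label{S1}

Fix $d\ge2$, $\beta,L>0$ and $0<a<b<1$. Let $\HH$ be the set of even functions, homogeneous of degree $0$, with values in $[a,b]$, whose H\"older norm of order $\beta$ on $\{1/2\le|\xi|\le2\}$ is at most $L$. For integer $\beta$, this norm controls the Lipschitz constants of the derivatives of order $\beta-1$.

The positive constants $C,c$ may change from line to line. They are uniform in $h\in\HH$ and in the direction, and $N$ is large. We write $\br\xi=1+|\xi|$, and $O(N^{-\infty})$ for a quantity that is $O(N^{-M})$ for all $M$. Set
$$s_h=2h+d,\qquad s_0=\min s_h,\qquad s_a=2a+d,\qquad s_b=2b+d.$$
Given $\theta\in S^{d-1}$, we put $s=s_h(\theta)$ and write $\xi=p\theta+\gamma$ with $\gamma\in\theta^\perp$. With $\eta=1/(8\beta+8)$, let
$$\mathcal C_\theta=\{|\gamma|\le N^{-\eta}|p|\},\qquad D_\theta=\{\xi\in\mathcal C_\theta:\ N^{1/4}\le|p|\le N\}.$$
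The H\"older condition gives
\begin{equation}\label{frozen}
f_h(\zeta)=|p|^{-s}(1+O(N^{-c}))\quad\text{for }\xi\in D_\theta,\ |\zeta-\xi|\le N^{1/8}.
\end{equation}
The law of the observations depends only on the periodization $F_h=f_h+A_h$, whose aliased part satisfies
\begin{equation}\label{alias}
A_h(\xi)=\sum_{k\in\Z^d\smallsetminus\{0\}}f_h(\xi+2\pi Nk)\le CN^{-s_0}\quad\text{for }|\xi|\le2N.
\end{equation}

We work with tapered Fourier coefficients, as is classical for gridded fields \cite{St,Ca}. Choose real smooth functions $\chi_1,\chi_2$ compactly supported in $(0,1)^d$. We require that $\chi_1$ be supported in $[2/5,3/5]^d$ with integral $1$, and that $\chi_2=1$ on $[1/10,9/10]^d$. For a real, even, bounded weight $w$ supported in $D_\theta$, define
$$J_i(\xi)=N^{-d}\sum_{x\in G_N}\chi_i(x)X(x)e^{ix\cdot\xi},$$
$$Q(w)=(2\pi)^{-d}\int wJ_1\overline{J_2},\qquad M_h(w)=\int wF_h.$$
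If $\check w(z)=(2\pi)^{-d}\int e^{iz\cdot\xi}w(\xi)d\xi$, then
\begin{equation}\label{Q}
Q(w)=N^{-2d}\sum_{x,y\in G_N}\chi_1(x)\chi_2(y)\check w(x-y)X(x)X(y).
\end{equation}
Let $\widehat\chi(\xi)=\int e^{ix\cdot\xi}\chi(x)dx$. By Poisson's formula,
$$\phi_i(\xi):=N^{-d}\sum_{x\in G_N}\chi_i(x)e^{ix\cdot\xi}=\sum_k\widehat{\chi_i}(\xi+2\pi Nk).$$

\begin{Prop}\label{mean}
Assume that $w$ is smooth, that $|w|\le N^C$, and that $\check w(z)=O(N^{-\infty})\br z^{-d-2}$ for $|z|\ge1/4$. Then $\E Q(w)=M_h(w)+O(N^{-\infty})$.
\end{Prop}

\begin{proof}
We have $|\E X(x)X(y)|\le C\br y$ for $x\in[0,1]^d$. Hence, in the expectation of \eqref{Q}, we may replace $\chi_2$ by $1$ and sum over all $y\in N^{-1}\Z^d$, at a cost $O(N^{-\infty})$. Let $\tilde w$ be the $2\pi N$-periodization of $w$. For $x$ in the lattice,
$$N^{-d}\sum_y\check w(x-y)(e^{iy\cdot\zeta}-1)=e^{ix\cdot\zeta}\tilde w(\zeta),$$
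because $\tilde w(0)=0$. Therefore $\E Q(w)=\int(\phi_1(0)-\phi_1)\tilde wf_h+O(N^{-\infty})$. Finally $\phi_1(0)=1+O(N^{-\infty})$, and $\phi_1=O(N^{-\infty})$ on the support of $\tilde w$.
\end{proof}

\begin{Prop}\label{fluct}
Let $B(\xi)=|p|^{-s}+N^{-s_0}$. Then $Q(w)-\E Q(w)$ is distributed as $\sum e_j(Z_j^2-1)$, where the $Z_j$ are independent standard Gaussian variables, $\max|e_j|\le C\|wB\|_\infty$ and $\sum e_j^2\le C\|wB\|_2^2$. In particular, with probability at least $1-2e^{-t}$,
$$|Q(w)-\E Q(w)|\le C\big(\sqrt t\,\|wB\|_2+t\,\|wB\|_\infty\big).$$
\end{Prop}

\begin{proof}
For $\xi,\xi'\in D_\theta$, the covariance $\Gamma_{ij}(\xi,\xi')=\E J_i(\xi)\overline{J_j(\xi')}$ equals
$$\int_{[-\pi N,\pi N]^d}\big(\phi_i(\xi-\zeta)-\phi_i(\xi)\big)\overline{\big(\phi_j(\xi'-\zeta)-\phi_j(\xi')\big)}F_h(\zeta)d\zeta.$$
Both factors are $O(\min(1,|\zeta|))$, and the first one is $O(N^{-\infty})\min(1,|\zeta|)$ outside the ball $|\zeta-\xi|\le N^{1/8}$. The integral of $\min(1,|\zeta|^2)F_h$ over the cube is bounded, so only this ball matters. There the two factors are $\widehat{\chi_i}(\xi-\zeta)$ and $\widehat{\chi_j}(\xi'-\zeta)$, up to $O(N^{-\infty})$. By \eqref{frozen} and \eqref{alias}, for every $M$,
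\begin{equation}\label{gram}
\Gamma_{ij}(\xi,\xi')=(2\pi)^d|p|^{-s}\,\widehat{\chi_i\chi_j}(\xi-\xi')+O\Big(\frac{N^{-c}|p|^{-s}+N^{-s_0}}{\br{\xi-\xi'}^M}\Big).
\end{equation}
Since $B(\xi)\le C\br{\xi-\xi'}^{d+2}B(\xi')$, it follows that
$$|\Gamma_{ij}(\xi,\xi')|\le C\,B(\xi)^{1/2}B(\xi')^{1/2}\br{\xi-\xi'}^{-d-1}.$$

Write $J_i(\xi)=j_i(\xi)\cdot Z$ with $Z$ a standard Gaussian vector. By Schur's test, the operators $E_i:\phi\mapsto\int\phi B^{-1/2}j_i$ on $L^2(D_\theta)$ have norm at most $C$. The matrix of the quadratic form $Q(w)$ is $(2\pi)^{-d}E_1(wB)E_2^*$, so its norm is at most $C\|wB\|_\infty$. Its squared Hilbert--Schmidt norm is
$$(2\pi)^{-2d}\iint w(\xi)w(\xi')\Gamma_{11}\overline{\Gamma_{22}}\le C\|wB\|_2^2.$$
Symmetrization increases neither norm. The last assertion is the Hanson--Wright inequality \cite{RV}.
\end{proof}

\section{Identification of the anisotropic index from the sampled field}\label{S2}

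We first construct weights that evaluate a homogeneous function at $\theta$. We fix the following functions:
\begin{itemize}
\item a real radial Schwartz function $w_0$ on $\theta^\perp\simeq\R^{d-1}$, whose Fourier transform equals $1$ near $0$ and is supported in the ball of radius $1/8$;
\item $w_1=\operatorname{div}(\gamma w_0)$, all of whose moments vanish, including its integral;
\item a smooth even $m\ge0$ on $\R$, supported in $1\le|q|\le2$, with integral $1$;
\item a smooth radial cutoff $\chi_0$ on $\theta^\perp$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$.
\end{itemize}
A parameter $\nu=(\theta,\lambda,\rho,T,S)$ is \emph{admissible} if
$$N^{1/4}\le\rho\le T\le N/2,\qquad1\le\lambda\le N^{-2\eta}\rho,\qquad0\le S\le d+2.$$
For such $\nu$ we set $w_\nu=\omega_\nu|p|^S/\log|p|$, where
$$\omega_\nu(\xi)=\chi_0\Big(\frac\gamma{\sqrt{\lambda\rho}}\Big)\lambda^{1-d}\Big[w_0\Big(\frac\gamma\lambda\Big)\frac1\rho\,m\Big(\frac p\rho\Big)+w_1\Big(\frac\gamma\lambda\Big)\int_\rho^Tm\Big(\frac pt\Big)\frac{dt}{t^2}\Big].$$
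The first term corresponds to variations, at scale $1/\rho$, of Radon transforms with windows of width $1/\lambda$. The second one is only used when $\beta\le1/2$.

These weights are supported in $D_\theta$, and
\begin{equation}\label{envelope}
|\omega_\nu|\le C\lambda^{1-d}\br{\gamma/\lambda}^{-d}|p|^{-1}\mathbf 1_{\rho\le|p|\le2T}.
\end{equation}
Removing $\chi_0$ changes them by $O(N^{-\infty})$ in every Schwartz seminorm. Without $\chi_0$, they are sums of two products of a function of $\gamma$, with Fourier transform supported in the ball of radius $1/8$, and a function of $p$, smooth at scale $\rho$. Hence Proposition \ref{mean} applies to $\omega_\nu$, $|p|^S\omega_\nu$ and $w_\nu$. If $|S-s|\le1/\log N$, then \eqref{envelope} gives
\begin{equation}\label{noise}
\begin{gathered}
\|w_\nu B\|_2\le C\sigma_\nu,\qquad\|w_\nu B\|_\infty\le C\rho^{-1/2}\sigma_\nu,\\
\sigma_\nu^2:=\frac{\rho^{-1}+T^{2s-1}N^{-2s_0}}{\lambda^{d-1}\log^2N}.
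\end{gathered}
\end{equation}

\begin{Prop}\label{repro}
If $u$ is even, homogeneous of degree $0$ and has H\"older norm at most $4L$, then $\int\omega_\nu u=u(\theta)+O((\lambda/T)^\beta)$.
\end{Prop}

\begin{proof}
We may omit $\chi_0$. For $y\in\theta^\perp$, put
$$K(y)=\int w_0(qy)|q|^{d-1}m(q)dq,\qquad K_\delta(y)=\delta^{1-d}K(y/\delta).$$
Then $K$ is a Schwartz function with integral $1$ whose other moments vanish. In the variables $\xi=p(\theta+y)$, the first term of $\omega_\nu$ contributes $\int K_{\lambda/\rho}(y)u(\theta+y)dy$. Next,
$$\lambda^{1-d}w_1(\gamma/\lambda)=-\lambda\partial_\lambda\big[\lambda^{1-d}w_0(\gamma/\lambda)\big]\quad\text{and}\quad-\lambda\partial_\lambda K_{\lambda/t}=t\partial_tK_{\lambda/t}.$$
So the second term has kernel $K_{\lambda/T}-K_{\lambda/\rho}$, as in Calder\'on's reproducing formula. The total kernel is $K_{\lambda/T}$, and Taylor's formula concludes the proof.
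\end{proof}

The next result controls the aliasing. Its error terms are proportional to the difference between the two indices, which will allow us to absorb them. Set $\alpha=\min(\beta,1)$ and $c_0=\alpha/20$.

\begin{Prop}\label{linear}
Let $g,h\in\HH$ and $u=s_g-s_h$. Assume that $\nu$ is admissible and $\|u\|_\infty+|S-s|\le N^{-c_0}$. Put $u_\theta=\sup_{\mathcal C_\theta}|u|$ and $u^*=\sup N^{s_0-s_h}|u|$. Then
$$|M_h(w_\nu)-M_g(w_\nu)-u(\theta)|\le C\big((\lambda/T)^\beta+N^{-c}u_\theta+\mathcal E\big)$$
with $\mathcal E=T^sN^{-s_0}u^*$. If $d=2$ and $\lambda\le2$, one may take instead
$$\mathcal E=\rho^sN^{-s_0}u^*+(T/N)^su_\theta.$$
\end{Prop}

\begin{proof}
We have $f_h-f_g=f_h(1-|\xi|^{-u})$. By \eqref{frozen},
$$w_\nu(f_h-f_g)=\omega_\nu u\,(1+O(N^{-c})).$$
Since $\|\omega_\nu\|_1\le C\log N$, Proposition \ref{repro} deals with this part.

For $\xi\in D_\theta$ and $k\ne0$, the point $\zeta=\xi+2\pi Nk$ satisfies $N|k|\le|\zeta|\le CN|k|$. Hence
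\begin{equation}\label{aliasdiff}
|f_h(\zeta)-f_g(\zeta)|\le C\log N\;N^{-s_h(\zeta)}|u(\zeta)|\;|k|^{-s_a}\log(2+|k|).
\end{equation}
As $s_a>d$, we get $|A_h-A_g|\le CN^{-s_0}u^*\log N$ on $D_\theta$. Together with $\|w_\nu\|_1\le CT^s/\log N$, this proves the first claim.

Now let $d=2$ and $\lambda\le2$. The first term of $w_\nu$ is a weight with $T=\rho$, to which the preceding bound applies. The second has the form $w'=\tilde w_1(\gamma)\mu(p)$. All moments of $\tilde w_1$ are $O(N^{-\infty})$, and $\mu^{(j)}=O(N^4\rho^{-j})$. In polar coordinates,
$$\int w'(A_h-A_g)=\sum_{k\ne0}\int_{S^1}\int_0^\infty w'(r\sigma-2\pi Nk)\big(r^{1-s_h(\sigma)}-r^{1-s_g(\sigma)}\big)dr\,d\sigma.$$
For $\sigma\in\mathcal C_\theta$ we have $N^{-s_h(\sigma)}\le CN^{-s}$. By \eqref{aliasdiff}, these directions contribute at most $C(T/N)^su_\theta$.

For $\sigma\notin\mathcal C_\theta$, we parametrize the ray $r\sigma-2\pi Nk$ by its coordinate $\gamma$. Then $r$ and $p$ are affine in $\gamma$, with slopes at most $2N^\eta$. If the ray meets the support of $w'$, then $r\ge N|k|$ for all $|\gamma|\le\sqrt{\lambda\rho}$. On this interval, for $s'\in[s_a,s_b]$, the $j$-th derivative in $\gamma$ of $\mu(p)r^{1-s'}$ is $O(N^{4-j/8}|k|^{1-s_a})$. Expanding at $\gamma=0$ to arbitrary order and using the moments of $\tilde w_1$, we find that the inner integral is $O(N^{-\infty})|k|^{1-s_a}$. The directions whose ray meets the support form a set of measure $O(1/|k|)$. The sum over $k$ is therefore $O(N^{-\infty})$.
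\end{proof}

To apply this proposition we need a rough first estimate. Let $\Theta_N$ be an $N^{-d}$-net of the sphere, of polynomial size, and let $\mathcal S_N$ consist of $N+1$ equally spaced points from $s_a$ to $s_b$. For $\theta\in\Theta_N$, take $\rho=N^{1/4}$, $\nu=(\theta,1,\rho,\rho,0)$ and $\Psi(S)=\int m(q)|\rho q|^{-S}dq$. Let $\tilde s(\theta)$ minimize $|Q(\omega_\nu)-\Psi(S)|$ over $S\in\mathcal S_N$, and let $\tilde s_0=\min_{\Theta_N}\tilde s$.

\begin{Lem}\label{pilot}
With probability $1-O(N^{-\infty})$, the quantities $|\tilde s_0-s_0|$ and $\max_{\Theta_N}|\tilde s-s_h|$ are at most $N^{-2c_0}$.
\end{Lem}

\begin{proof}
On the support of $\omega_\nu$ we have $|\gamma|\le N^{-1/8}|p|$ and $N^{-s_0}\le\rho^{-s}/N$. Thus $F_h=|p|^{-s}(1+O(N^{-\alpha/8}\log N))$ there. Moreover $\|\omega_\nu B\|_2\le C\rho^{-s-1/2}$ and $\|\omega_\nu B\|_\infty\le C\rho^{-s-1}$. Propositions \ref{mean} and \ref{fluct}, with $t=\log^2N$, give
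$$Q(\omega_\nu)=\Psi(s)\big(1+O(N^{-\alpha/8}\log N)\big)$$
for all $\theta\in\Theta_N$, with the stated probability. It remains to note that $\log\rho\le-(\log\Psi)'\le\log2\rho$.
\end{proof}

We now define the rates. For $s_a\le s_0\le s\le s_b$, let $R=R(s,s_0)=N^{s_0/s}$, so that $N^{1/2}\le R\le N$. Put $\eps_N(s,s_0)=\delta_N(s,s_0)^\beta$, where
\begin{equation}\label{rate}
\delta_N=\begin{cases}(R^d\log N)^{-1/(2\beta+d-1)}&\text{if }\beta>1/2,\\ \max(\delta',\delta'')&\text{if }\beta\le1/2,\end{cases}
\end{equation}
$$\delta'=(N^{2s_0}\log N)^{-1/(2s+2\beta-1)},\qquad\delta''=\begin{cases}N^{-1}&\text{if }d=2,\\N^{-(s_0+\beta)/(s+\beta)}&\text{if }d\ge3.\end{cases}$$
The function $\log\eps_N$ is nondecreasing in $s$, nonincreasing in $s_0$, and $C\log N$-Lipschitz. If $\beta>1/2$, then $N^c/R\le\delta_N\le N^{-2\eta}$. If $\beta\le1/2$, then $1/N\le\delta_N\le1/R$, and $\delta_N(s_0,s_0)=1/N$. In both cases $\eps_N(s,s_0)/\eps_N(s_0,s_0)\le(N/R)^s$, so that
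\begin{equation}\label{mono}
N^{s_0-s}\eps_N(s,s_0)\le\eps_N(s_0,s_0)\le\eps_N(s,s_0).
\end{equation}

Let $c_*\le1/4$ be a small constant, to be chosen below. Given $\theta$ and $S_0\le S$, compute $R$ and $\delta_N$ at $(S,S_0)$. Define an admissible parameter $\nu(\theta,S,S_0)=(\theta,\lambda,\rho,T,S)$ by $\rho=c_*R$ and
$$(\lambda,T)=(\rho\delta_N,\rho)\ \text{ if }\beta>1/2,\qquad(\lambda,T)=(1,c_*/\delta_N)\ \text{ if }\beta\le1/2.$$
Write $w_\theta$ for the weight with parameter $\nu(\theta,\tilde s(\theta),\tilde s_0)$. Our estimator $\widehat h_N$ is a measurable minimizer over $g\in\HH$ of
$$\mathcal L(g)=\max_{\theta\in\Theta_N}\Big\{N^{2c_0}|s_g(\theta)-\tilde s(\theta)|+\frac{|Q(w_\theta)-M_g(w_\theta)|}{\eps_N(\tilde s(\theta),\tilde s_0)}\Big\}.$$
It exists because $\HH$ is compact and $\mathcal L$ is continuous for the uniform norm.

\begin{Th}\label{main}
Let $d\ge2$ and $\beta>0$, and let $c_*$ be small enough in terms of $d,\beta,L,a,b$. For every $q>0$ there is $C_q$ such that, for all $h\in\HH$, with probability at least $1-C_qN^{-q}$,
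$$|\widehat h_N(\theta)-h(\theta)|\le C_q\,\eps_N(s_h(\theta),s_0)\qquad\text{for all }\theta\in S^{d-1}.$$
In particular this bound holds almost surely for all large $N$, and
$$\sup_{h\in\HH}\E\|\widehat h_N-h\|_\infty\le C\eps_N(s_b,s_a).$$
\end{Th}

\begin{proof}
Write $\eps(\theta)=\eps_N(s_h(\theta),s_0)$. In this proof $C_*$ may depend on $c_*$ and $q$, whereas $C$ does not.

Consider the triples $(\theta,S,S_0)\in\Theta_N\times\mathcal S_N^2$ with $S_0\le S$ and with $(S,S_0)$ within $N^{-2c_0}$ of $(s,s_0)$ in each coordinate. For them, $R$ and $\delta_N$ equal their values at $(s,s_0)$ up to a factor $1+o(1)$. Moreover
$$(\lambda/T)^\beta+\sigma_\nu\sqrt{\log N}\le C_*\eps(\theta).$$
This is clear for the first term. For $\beta>1/2$, the square of the second is at most $C_*(R^d\delta_N^{d-1}\log N)^{-1}=C_*\delta_N^{2\beta}$. For $\beta\le1/2$, we use $R^{-1}=R^{2s-1}N^{-2s_0}$ and $R,T\le C/\delta'$ to bound it by $C_*\delta'^{\,1-2s}N^{-2s_0}/\log N=C_*\delta'^{\,2\beta}$.

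These triples form a deterministic set of polynomial size. By Propositions \ref{mean} and \ref{fluct}, \eqref{noise} and Lemma \ref{pilot}, we have $\mathcal L(h)\le C_*$ with probability $1-O(N^{-q})$. We work on this event and on that of Lemma \ref{pilot}. Then $g=\widehat h_N$ also satisfies $\mathcal L(g)\le C_*$. With $u=s_g-s_h$, this gives
\begin{equation}\label{close}
\|u\|_\infty\le C_*N^{-2c_0},\qquad|M_h(w_\theta)-M_g(w_\theta)|\le C_*\eps(\theta)\quad(\theta\in\Theta_N).
\end{equation}
So Proposition \ref{linear} applies. Let $\U=\sup|u|/\eps$, which is finite. The Lipschitz property of $\log\eps_N$ gives $u_\theta\le2\U\eps(\theta)$, and \eqref{mono} gives
$$u^*\le\U\eps_N(s_0,s_0)\le\U\eps(\theta).$$

We claim that
\begin{equation}\label{contract}
\mathcal E\le Cc_*^d\,\U\eps(\theta).
\end{equation}
If $\beta>1/2$ or $d=2$, this follows from $\rho^sN^{-s_0}\le2c_*^s$ and $T\le c_*N$. If $\beta\le1/2$ and $d\ge3$, then $u^*\le\U N^{-\beta}$. As $\delta_N\ge\delta''$, we obtain $\mathcal E\le2c_*^s\delta_N^{-s}N^{-s_0-\beta}\U\le2c_*^s\delta_N^\beta\U$.

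Proposition \ref{linear}, \eqref{close} and \eqref{contract} yield
$$|u(\theta)|\le\big(C_*+C(N^{-c}+c_*^d)\U\big)\eps(\theta)\qquad(\theta\in\Theta_N).$$
Passing from the net to the sphere costs $CN^{-d\alpha}\le C\eps(\theta)$. If $c_*$ is small we get $\U\le C_*+\U/2$, which is the desired bound. The last assertions follow from the Borel--Cantelli lemma and the monotonicity of $\eps_N$.
\end{proof}

In a fixed direction, one correction step gains a logarithm and gives asymptotic normality. Assume $\beta>1/2$ and put
$$r_N(s,s_0)=(R^d\log^2N)^{-\beta/(2\beta+d-1)}.$$
Fix $\theta$ and a sequence $1\le\ell_N\le\log N$. Let $S$ and $S_0$ be the points of $\mathcal S_N$ nearest to $2\widehat h_N(\theta)+d$ and $2\min\widehat h_N+d$. Define $\nu$ by
$$\rho=T=\frac{R(S,S_0)}{4\ell_N},\qquad\lambda=\rho\,r_N(S,S_0)^{1/\beta}.$$
Let $h_N^\star(\theta)$ be the projection onto $[0,1]$ of
$$\widehat h_N(\theta)-\tfrac12\big(Q(w_\nu)-M_{\widehat h_N}(w_\nu)\big).$$

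\begin{Th}\label{clt}
Let $\beta>1/2$ and $h\in\HH$.

{\rm(i)} If $\ell_N=1$, then
$$\E\big(h_N^\star(\theta)-h(\theta)\big)^2\le C\big(r_N(s,s_0)^2+\eps_N(s_0,s_0)^2\big)\le Cr_N(s_b,s_a)^2.$$

{\rm(ii)} Let $\ell_N\to\infty$, arbitrarily slowly if $h(\theta)>\min h$, and $\ell_N=\log N$ otherwise. Then
$$\sqrt{\lambda^{d-1}\rho}\,\log\rho\;\big(h_N^\star(\theta)-h(\theta)\big)\overset{d}{\longrightarrow}\mathcal N\Big(0,\tfrac12(2\pi)^d\|\chi_1\|_2^2\|w_0\|_2^2\|m\|_2^2\Big).$$
The normalization is computed from the data, and is of order $\ell_N^{-d/2}/r_N(s,s_0)$.
\end{Th}

\begin{proof}
Let $\nu_0$ be the deterministic parameter built from $(s,s_0)$, and write $r_N=r_N(s,s_0)$. Then $\sigma_{\nu_0}\asymp\ell_N^{d/2}r_N$. On the event used in the previous proof, $S$, $\log\rho$ and $\log\lambda$ are within $O(N^{-c_0})$ of their values for $\nu_0$. Differentiating $w_\nu$ in these three parameters costs at most a factor $C\log N$ in \eqref{noise}. Apply Propositions \ref{mean} and \ref{fluct} to $w_\nu-w_{\nu_0}$, with a union bound over the possible values of $(S,S_0)$. With probability $1-O(N^{-q})$,
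$$(Q-M_h)(w_\nu)=(Q-M_h)(w_{\nu_0})+O(N^{-c}\sigma_{\nu_0}).$$
Theorem \ref{main} gives $u_\theta\le Cr_N\log N$ and $u^*\le C\eps_N(s_0,s_0)$. By Proposition \ref{linear}, before the projection onto $[0,1]$,
$$2\big(h_N^\star(\theta)-h(\theta)\big)=-(Q-M_h)(w_{\nu_0})+O\big(r_N+\ell_N^{-s}\eps_N(s_0,s_0)\big).$$
Taking $q$ large proves (i). In case (ii) the remainder is $O(r_N)=o(\sigma_{\nu_0})$.

It remains to treat $Q(w)$ for $w=w_{\nu_0}$. By Wick's formula and the evenness of $w$,
$$\operatorname{Var}Q(w)=(2\pi)^{-2d}\iint w(\xi)w(\xi')\big(\Gamma_{11}\overline{\Gamma_{22}}+\Gamma_{12}\overline{\Gamma_{21}}\big)(\xi,\xi')\,d\xi\,d\xi'.$$
Since $\ell_N\to\infty$, we have $N^{-s_0}=o(|p|^{-s})$ on the support of $w$. Also $w$ varies on the scales $\lambda,\rho\to\infty$, and $\chi_1\chi_2=\chi_1$. Hence \eqref{gram}, dominated convergence in $\xi-\xi'$ and Plancherel's formula give
$$\operatorname{Var}Q(w)\sim2(2\pi)^d\|\chi_1\|_2^2\int w^2|p|^{-2s}\sim\frac{2(2\pi)^d\|\chi_1\|_2^2\|w_0\|_2^2\|m\|_2^2}{\lambda^{d-1}\rho\log^2\rho}.$$
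By Proposition \ref{fluct} and \eqref{noise}, $\max|e_j|$ is negligible compared with the standard deviation. Lyapunov's theorem concludes the proof.
\end{proof}

Finally we allow an unknown amplitude, as in \cite{ER}.

\begin{Prop}\label{amplitude}
Let the spectral density be $e^\tau f_h$, where $h\in\HH$ and $\tau$ is even, homogeneous of degree $0$ and has H\"older norm at most $L$. There are estimators such that, for every $q$, with probability $1-O(N^{-q})$,
$$|\widehat h_N(\theta)-h(\theta)|+|\widehat\tau_N(\theta)-\tau(\theta)|\le(\log N)^C\eps_N(s_h(\theta),s_0)\quad\text{for all }\theta.$$
\end{Prop}

\begin{proof}
Section \ref{S1} is unchanged, except for a factor $e^{\tau(\theta)}$ in the main terms of \eqref{frozen} and \eqref{gram}. For $\nu'=(\theta,2\lambda,2\rho,2T,S)$ we have $\omega_{\nu'}(\xi)=2^{-d}\omega_\nu(\xi/2)$. In Lemma \ref{pilot}, $Q(\omega_\nu)$ and $Q(\omega_{\nu'})$ now equal $e^{\tau(\theta)}\Psi(s)$ and $2^{-s}e^{\tau(\theta)}\Psi(s)$, with the same relative error as before. They therefore provide $\tilde s(\theta)\in\mathcal S_N$ and $\tilde\tau(\theta)$ with errors at most $N^{-2c_0}$.

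Take $c_*=\log^{-2}N$. In the contrast, use the two weights $|p|^S\omega_\nu$ and $|p|^S\omega_{\nu'}$ in place of $w_\nu$, and add a term for $\tilde\tau$ like the one for $\tilde s$. Minimize over pairs of an index and an amplitude. With probability $1-O(N^{-q})$, the contrast is at most $(\log N)^C$ at the true pair, hence also at the minimizer $(g,\tau')$.

Put $u=s_g-s_h$, $v=\tau'-\tau$ and $\U=\sup(|u|+|v|)/\eps$. On $D_\theta$,
$$|p|^S(e^\tau f_h-e^{\tau'}f_g)=e^{\tau(\theta)}(u\log|p|-v)+O\big(N^{-c}(|u|+|v|)\big).$$
The aliasing estimates in Proposition \ref{linear} hold with $|u|+|v|$ in place of $|u|$, since $\tau$ and $\tau'$ are constant on rays. They lose a factor $\log N$ because of the new weights. Thus \eqref{contract} gives, for $\omega=\omega_\nu$ and $\omega=\omega_{\nu'}$,
$$\Big|\int\omega\,(u\log|p|-v)\Big|\le\Lambda\eps(\theta),\qquad\Lambda=(\log N)^C+C\U\log^{-3}N.$$
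By scaling, the two integrals differ by exactly $\log2\int\omega_\nu u$. Proposition \ref{repro} then gives $|u|\le C\Lambda\eps$ on the sphere. Consequently $|\int\omega_\nu u\log|p||\le C\Lambda\eps(\theta)\log^2N$, and Proposition \ref{repro} gives $|v|\le C\Lambda\eps\log^2N$. So $\U\le(\log N)^C+C\U/\log N$, which proves the result.
\end{proof}

\section{Optimality study}\label{S3}

We return to the model \eqref{model} and denote by $P_h$ the law of the observations.

\subsection{Comparison of two laws}

The following lemma adapts to the lattice the Hilbert--Schmidt criterion of Skorokhod and Yadrenko \cite{SY}. Let $\varphi$ be a Schwartz function such that $\int e^{-iz\cdot\zeta}\varphi(\zeta)d\zeta=1$ for $z\in[-1,1]^d$, and set
$$f_*(\xi)=\br\xi^{-s_b}+N^{-s_a}\br{\xi/N}^{-s_b}.$$
Note that
\begin{equation}\label{moderate}
f_*(\xi')\le\br{\xi-\xi'}^{s_b}f_*(\xi).
\end{equation}

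\begin{Lem}\label{KL}
Let $g,h\in\HH$ both equal $a$ on a fixed open cone. Let $\Delta_1,\Delta_2,\Delta_3$ be the restrictions of $f_g-f_h$ to $|\xi|\le1$, $1<|\xi|\le N$ and $|\xi|>N$. Then the Kullback--Leibler divergence satisfies
$$\KL(P_g,P_h)^{1/2}\le C\int|\xi|^2|\Delta_1|+C\Big\|\frac{\Delta_2*\varphi}{f_*}\Big\|_2+CN^{s_a}\big\||\xi/N|^{s_a/2}\Delta_3\big\|_2.$$
\end{Lem}

\begin{proof}
For $x\in G_N\smallsetminus\{0\}$ put $\mathbf e_\xi(x)=e^{-ix\cdot\xi}-1$, and let $\Sigma(f)=\int\mathbf e_\xi\mathbf e_\xi^*f(\xi)d\xi$. This matrix depends only on the periodization of $f$. Every point has a translate by $2\pi N\Z^d$ that lies in the cone and has modulus at most $CN$. Hence $F_g,F_h\ge cN^{-s_a}$. Since also $f_g,f_h\ge\br\xi^{-s_b}$, both covariance matrices dominate $c\Sigma_*$, where $\Sigma_*=\Sigma(f_*)$. With $D=\Sigma(f_g-f_h)$,
\begin{equation}\label{symKL}
\KL(P_g,P_h)+\KL(P_h,P_g)=\tfrac12\operatorname{tr}\big(\Sigma(f_g)^{-1}D\,\Sigma(f_h)^{-1}D\big)\le C\|D\|_*^2.
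\end{equation}
Here $\|D\|_*$ is the Hilbert--Schmidt norm of $\Sigma_*^{-1/2}D\Sigma_*^{-1/2}$.

The map $\phi\mapsto\Sigma_*^{-1/2}\int\mathbf e_\xi f_*^{1/2}\phi\,d\xi$ is a contraction on $L^2$. For integrable $\Delta$, the choice of $\varphi$ gives
$$\Sigma(\Delta)=\iint\mathbf e_\xi\mathbf e_{\xi'}^*\,\varphi(\xi-\xi')(\Delta*\varphi)(\xi')\,d\xi\,d\xi'.$$
Using \eqref{moderate}, we deduce
$$\|\Sigma(\Delta)\|_*^2\le\iint\frac{|\varphi(\xi-\xi')|^2|\Delta*\varphi(\xi')|^2}{f_*(\xi)f_*(\xi')}\le C\Big\|\frac{\Delta*\varphi}{f_*}\Big\|_2^2\le C\Big\|\frac\Delta{f_*}\Big\|_2^2.$$
This handles $\Delta_2$.

We replace $\Delta_3$ by its periodization restricted to $[-\pi N,\pi N]^d$, where $1/f_*\le CN^{s_a}$. The Cauchy--Schwarz inequality with the summable weights $\br k^{-s_a}$ then gives the third term.

Finally $\mathbf e_\zeta=\int\mathbf e_\xi(\varphi(\xi-\zeta)-\varphi(\xi))d\xi$. Hence $|\Sigma_*^{-1/2}\mathbf e_\zeta|\le C|\zeta|$ for $|\zeta|\le1$, which gives the first term.
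\end{proof}

\subsection{Lower bounds}

The infima below are over all estimators based on $(X(x))_{x\in G_N}$.

\begin{Th}\label{lower}
Let $L$ be large enough in terms of $d$ and $\beta$.

{\rm(i)} Assume that $\beta(2\beta+2s_b-1)>s_a$, which holds for all $\beta\ge1/2$, or that $d=2$ and $\beta>1/2-2(b-a)$. Then
$$\inf_{\widehat h}\sup_{h\in\HH}\E\|\widehat h-h\|_\infty\ge c\,\eps_N(s_b,s_a).$$

{\rm(ii)} If $\beta>1/2$, then for every $\theta$,
$$\inf_{\widehat h}\sup_{h\in\HH}\E|\widehat h(\theta)-h(\theta)|\ge c\,r_N(s_b,s_a).$$

{\rm(iii)} If $d=2$, then for every $\beta>0$,
$$\inf_{\widehat h}\sup_{h\in\HH}\E\|\widehat h-h\|_\infty\ge c\,(N\log^2N)^{-\beta}.$$
\end{Th}

\begin{proof}
We use the following criterion \cite[Theorems 2.2 and 2.5]{Ts}. Let $g_0,\dots,g_J\in\HH$ be at mutual distances at least $\eps$. The minimax risk is at least $c\eps$ if $J=1$ and $\KL(P_{g_1},P_{g_0})\le C$. The same holds if $J$ is large and $\KL(P_{g_j},P_{g_0})\le\frac1{10}\log J$ for all $j$.

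Fix $\theta$ and a smooth $\bar h\in\HH$, of norm at most $L/2$, equal to $b$ near $\pm\theta$ and to $a$ on an open cone. For $1/N^2\le\delta\le N^{-c}$, let $\psi$ be an even homogeneous bump supported within an angle $\delta$ of $\pm\theta$. We take $0\le\psi\le1$ and $\psi(\theta)=1$, with H\"older norm at most $C\delta^{-\beta}$. Put $\eps=c_1\delta^\beta$ with $c_1$ small. Subtracting from $\bar h$ disjoint rotated copies of $\eps\psi$, located where $\bar h=b$, produces an element of $\HH$.

\emph{Proof of {\rm(i)} and {\rm(ii)}.} Here $\delta\ge1/N$. As $f_h$ is not linear in $h$, a perturbation of $h$ with vanishing moments would not give enough cancellation. We move identical bumps instead, according to Prouhet's signs \cite{Wr}. Let $n=d+2$ and
$$\prod_{j=0}^{n-1}(1-z^{2^j})=\sum_{i=0}^{2^n-1}t_iz^i,\qquad t_i=\pm1.$$
Let $O$ be the rotation by $3\delta$ in a fixed plane containing $\theta$, and let $\psi^\pm=\sum_{t_i=\pm1}\psi\circ O^{-i}$. Take $J=\lfloor c/\delta\rfloor$ and $\psi_j^\pm=\psi^\pm\circ O^{-2^n(j-1)}$ for $1\le j\le J$. Define
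$$g_0=\bar h-\eps\sum_j\psi_j^+,\qquad g_j=g_0+\eps(\psi_j^+-\psi_j^-).$$
These functions are $\eps$-separated, and $|g_1(\theta)-g_0(\theta)|=\eps$. Up to a rotation,
$$f_{g_0}-f_{g_j}=\sum_it_i\,\Delta^0\circ O^{-i},\qquad\Delta^0=|\xi|^{-s_b}(|\xi|^{2\eps\psi}-1).$$
The function $\Delta^0$ is supported in a cone of solid angle $O(\delta^{d-1})$, and
$$|\Delta^0|\le2\eps\,|\log|\xi||\,|\xi|^{-s_b}\max(1,|\xi|^{2\eps}).$$

We apply Lemma \ref{KL} and write $R=R(s_b,s_a)$. The first term is $O(\eps)$. The square of the third is at most
$$C\eps^2\delta^{d-1}N^d(R/N)^{2s_b}\log^2N.$$
For the second, note that $\sum_it_i\varphi(\xi-O^i\zeta)$ is a finite difference of order $n$ in the angle, with steps $O(\delta)$. For $|\zeta|\ge1$ and every $M$, it is therefore bounded by
$$C\min(1,\delta|\zeta|)^n\sum_i\br{\xi-O^i\zeta}^{-M}.$$
For $1<|\zeta|\le N$ we also have $|\Delta^0|/f_*\le C\eps\log N\,\min(1,R/|\zeta|)^{s_b}$. By \eqref{moderate} and Young's inequality, the square of the second term is at most
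$$C\eps^2\delta^{d-1}\log^2N\int_0^\infty\min(1,R/r)^{2s_b}\min(1,\delta r)^{2n}r^{d-1}dr.$$
Since $d<2s_b<2n+d$, $R\le N$ and $\delta\ge1/N$, we conclude that
\begin{equation}\label{KLbound}
\KL(P_{g_j},P_{g_0})\le C\eps^2\Big(1+\delta^{d-1}\log^2N\,\min\big(R^d,\,N^{2s_a}\delta^{2s_b-d}\big)\Big).
\end{equation}

For (i), take $\delta=\delta_N(s_b,s_a)$. When $\beta\le1/2$, the hypothesis ensures that $\delta=\delta'$ for large $N$. In all cases \eqref{KLbound} is at most $Cc_1^2\log N$, which is less than $\frac1{10}\log J$ for small $c_1$. For (ii), take $\delta=r_N(s_b,s_a)^{1/\beta}$ and use only $g_0$ and $g_1$. Then \eqref{KLbound} is bounded.

\emph{Proof of {\rm(iii)}.} We hide the bumps in a gap between lattice directions. Let $\sigma(t)=(\sin t,\cos t)$ and $\theta=\sigma(0)$, and view $h$ as a function of $t$. In polar coordinates, the variogram is
$$v_h(z)=\E X(z)^2=\int_0^{2\pi}k(h(t))\,|z\cdot\sigma(t)|^{2h(t)}dt,$$
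where $k(H)=\int_0^\infty|e^{ir}-1|^2r^{-2H-1}dr$. For nonzero $z\in G_N-G_N$, the zeros of $t\mapsto z\cdot\sigma(t)$ are real, and none lies in $(0,2/(3N))$. Put $t(y)=(1+y/3)/(3N)$. For $|t'|\le1/(10N)$ and $H\in[a,b]$, the function
$$y\mapsto k(H)\,|z\cdot\sigma(t(y)+t')|^{2H}$$
thus extends holomorphically to the disc $|y|\le2$, with a uniform bound.

Let $n=\lceil5\log_2N\rceil$, and let $y_1^\pm,\dots,y_n^\pm$ be the points where the Chebyshev polynomial of degree $n$ equals $\pm1/2$. Together they are the points $\cos(j\pi/3n)$ with $0<j<3n$ and $3\nmid j$, so they are $c/n^2$-separated. The two families are the roots of polynomials that differ by a constant. By Newton's identities, they have the same power sums up to order $n-1$. Cauchy's estimates then show that, for $\Phi$ holomorphic on the disc,
$$\Big|\sum_i\big(\Phi(y_i^+)-\Phi(y_i^-)\big)\Big|\le Cn2^{-n}\sup|\Phi|.$$

Take $\delta=c/(Nn^2)$ and $g^\pm=\bar h-\eps\sum_i\psi(\cdot-t(y_i^\pm))$. All these bumps are disjoint, so $\|g^+-g^-\|_\infty=\eps$. Apply the last inequality for each offset $t'\in[-\delta,\delta]$, with $H=b-\eps\psi(t')$ and with $H=b$. Integrating in $t'$ gives $|v_{g^+}-v_{g^-}|\le Cn2^{-n}$ on $G_N-G_N$. The entries of the two covariance matrices therefore differ by $O(n2^{-n})$.

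Since $F_{g^\pm}\ge cN^{-s_a}$, Parseval's formula shows that the eigenvalues of these matrices are at least $cN^{2-s_a}\ge cN^{-2}$. The identity in \eqref{symKL} yields $\KL(P_{g^+},P_{g^-})\le CN^8n^24^{-n}\to0$, and (iii) follows.
\end{proof}

Parts (i) and (ii) match Theorems \ref{main} and \ref{clt} up to constants. For $d=2$ and $\beta\le1/2-2(b-a)$ we have $\eps_N(s_b,s_a)=N^{-\beta}$, so the minimax risk lies between $c(N\log^2N)^{-\beta}$ and $CN^{-\beta}$. This completes the proof of \eqref{phase}.

\end{document}
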